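\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\large\bf A sampling proof of the reversibility criterion for
generalized Fleming-Viot processes with mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Liu, Xiong and Zhou proved that, outside the symmetric two-type case,
a $(\Xi,A)$-Fleming-Viot process with irreducible mutation is reversible
exactly when its coalescent is Kingman's and its mutation is parent
independent. We give a short elementary proof of this theorem. We first
show that individuals sampled from a reversible population follow an urn
rule given by the resolvent of $A$. We then exclude multiple collisions
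with a sample of size three, and find the form of $A$ by exchanging the
last two members of a sample of size four.
\end{abstract}

\section{Introduction}

A Fleming-Viot process models the distribution of genetic types in a large
population subject to resampling and mutation; see Ethier and Kurtz
\cite{EK93}. In the classical model the genealogy is Kingman's coalescent.
Allowing instead the $\Xi$-coalescent of M\"ohle and Sagitov \cite{MS01}
and Schweinsberg \cite{Sch00} leads to the $(\Xi,A)$-Fleming-Viot process,
where $A$ generates the mutation. It was constructed by Birkner et al
\cite{BBMST09} for jump mutation and by Li et al \cite{LLXZ13} for Feller
mutation.

The classical process with parent independent mutation is reversible
(Ethier \cite{Eth90}, Shiga \cite{Shi90}). That no other irreducible
mutation has this property was proved by Li, Shiga and Yao \cite{LSY99}
with the Beurling-Deny formula for Dirichlet forms. Handa \cite{Han02} and
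Schmuland and Sun \cite{SS02} gave proofs based on quasi-invariance and a
cocycle identity. For general $\Xi$ the criterion is Theorem 4.4 of
\cite{LLXZ13}, the main reversibility result of that paper. Its proof
first carries the argument of \cite{LSY99} over to general $\Xi$ to
identify $A$, and then solves the stationary moment equations to show that
there are no multiple collisions. Irreversibility for a particular family
is also studied in Handa \cite{Han14}.

In this paper we prove the criterion by taking these two steps in the
opposite order. Reversibility forces the triple collision rate times the
mean third central moment to vanish, whatever $A$ is. This rules out
multiple collisions before anything is known about $A$. In the Kingman
case that remains, exchangeability of a sample equates a quadratic and a
linear function of the empirical measure of its first two members. A
second difference removes the linear function, and what is left says that
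mutation is parent independent. We use no Dirichlet form theory, no change
of measure and no explicit stationary moments, and we do not assume the
result for the classical process.

Several ingredients have earlier sources. The urn rule (\ref{urn}) was
proposed for finitely many types by Stephens and Donnelly \cite{SD00} as
an approximate sampling distribution, and De Iorio and Griffiths
\cite{DG04} derived it from an approximation to the generator equations.
Its case $n=1$ is the resolvent formula for second moments in
\cite{LSY99,Han02}, and (\ref{ibp}) is the usual integration by parts
formula of the classical model. The preprint version of \cite{Han02}
obtains from the cocycle a covariance identity related to
(\ref{parallel}), and tests positivity of the resolvent on functions with
disjoint supports. Lemma \ref{skew} combines the moment equations used in
\cite{LLXZ13}, in the manner of the familiar skewness test for time
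reversal \cite{RR96}. Lemma \ref{pim} is in the spirit of the
characterization of the Dirichlet process by its prediction rule
\cite{Lo91}.

The paper has three further sections. Section \ref{s:model} recalls the
process and its generator. Section \ref{s:sample} derives the urn rule,
and Section \ref{s:rev} proves the criterion.

\section{The $(\Xi,A)$-Fleming-Viot process}\label{s:model}

Let $E$ be a Polish space with more than one point, $C(E)$ the space of
bounded continuous functions on it, and $M_1(E)$ the space of its Borel
probability measures. Write $\mu(f)=\int f\,d\mu$.

Mutation is given by a conservative Feller semigroup $(P_t)$. We only need
that $P_t$ preserves $C(E)$ and that $P_tf\to f$ pointwise as
$t\downarrow0$ for $f\in C(E)$. Let
$R_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$ for $\lambda>0$, and let
$A$ be the weak generator. Thus $\lambda-A$ maps $\cD(A)$ bijectively onto
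$C(E)$ with inverse $R_\lambda$, and $P_tf=f+\int_0^tP_sAf\,ds$ for
$f\in\cD(A)$. As $\lambda\to\infty$,
\begin{equation}\label{dense}
\cD(A)\ni\lambda R_\lambda f\to f\quad\text{boundedly and pointwise},
\qquad f\in C(E).
\end{equation}
In particular $\cD(A)$ separates points.

The semigroup is \emph{irreducible} if for each $x\in E$ and each nonzero
$f\ge0$ in $C(E)$ there is $t>0$ with $P_tf(x)>0$. (On a locally compact
space it is equivalent to use only functions vanishing at infinity, as in
\cite{LLXZ13}.) Since $t\mapsto P_tf(x)$ is right continuous, such an $f$
then satisfies
\begin{equation}\label{pos}
R_\lambda f(x)>0\qquad\text{for all }x\in E,\ \lambda>0.
\end{equation}
Mutation is \emph{parent independent} if, for some $\gamma>0$ and
$\nu_0\in M_1(E)$,
\begin{equation}\label{eq:pim}
Af=\gamma\,(\nu_0(f)-f).
\end{equation}
Every irreducible generator on two points has this form.

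Resampling is given by a nonzero finite measure
$\Xi=\Xi_0+\sigma^2\delta_{\mathbf 0}$ on the simplex
$\Delta=\{z_1\ge z_2\ge\cdots\ge0:\sum_iz_i\le1\}$, where
$\Xi_0(\{\mathbf 0\})=0$. Let $\lambda_\pi$ be the rate at which $n$
blocks of the $\Xi$-coalescent merge according to a partition $\pi$ of
$\{1,\dots,n\}$ that is not the partition into singletons. We need the
following facts from \cite{Sch00}. Two blocks merge at rate $\Xi(\Delta)$.
Three blocks merge into one at rate
\[
a=\int_\Delta\frac{\sum_iz_i^3}{\sum_iz_i^2}\,\Xi_0(dz),
\]
and a given two of them merge without the third at rate $\Xi(\Delta)-a$.
If $\Xi_0=0$, only single pairs merge; this is Kingman's coalescent.
Clearly $a>0$ if $\Xi_0\ne0$. A linear time change affects neither
reversibility nor the form (\ref{eq:pim}), so \emph{we assume throughout
that $\Xi(\Delta)=2$}.

The $(\Xi,A)$-Fleming-Viot process $X$ is the $M_1(E)$-valued Markov
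process whose moments are
\[
\EE_\mu X_t^{\otimes n}(f)=\EE\,\mu^{\otimes M_t}(Z_t).
\]
Here $M_t$ counts the blocks of the coalescent started from $n$
singletons, and $Z_t$ is a function of $M_t$ variables with $Z_0=f$.
Between collisions $(P_t)$ acts on each variable of $Z$, and at a
collision the variables of merging blocks are identified. Let $(T_t)$ be
the semigroup of $X$.

Put $u_f(\mu)=\mu(f)$. A \emph{monomial} is a product
$F=u_{f_1}\cdots u_{f_n}$ with $f_i\in\cD(A)$. We write $F_i$ and $F_{ij}$
for this product with the indicated factors left out, and
$f_B=\prod_{i\in B}f_i$. In the dual, a first collision of type $\pi$
occurs by time $t$ with probability $\lambda_\pi t+O(t^2)$, and two
collisions have probability $O(t^2)$. Hence $t^{-1}(T_tF-F)$ converges
boundedly and pointwise as $t\downarrow0$ to
\begin{equation}\label{gen}
LF=\sum_iF_i\,u_{Af_i}
+\sum_\pi\lambda_\pi\Big(\prod_{B\in\pi}u_{f_B}-F\Big).
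\end{equation}
Denote the covariance and the third central moment under $\mu$ by
\begin{align*}
V(f,g)&=u_{fg}-u_fu_g,\\
K(f,g,h)&=u_{fgh}-u_{fg}u_h-u_{fh}u_g-u_{gh}u_f+2u_fu_gu_h.
\end{align*}
When $\Xi_0=0$, the operator $L$ equals
\begin{equation}\label{kingman}
L_0F=\sum_iF_i\,u_{Af_i}+\sum_{i\ne j}F_{ij}V(f_i,f_j).
\end{equation}
For general $\Xi$, inserting the rates $2$, $a$ and $2-a$ in (\ref{gen})
gives
\begin{equation}\label{low}
LF=L_0F\quad(n\le2),\qquad LF=L_0F+aK(f_1,f_2,f_3)\quad(n=3).
\end{equation}

\section{Sampling from a reversible measure}\label{s:sample}

The process $X$ is \emph{reversible} if it has an initial law $\Pi$ under
which $(X_0,X_t)$ and $(X_t,X_0)$ have the same distribution for all $t$.
In this section we fix such a $\Pi$. Choose $\mu$ with law $\Pi$ and,
given $\mu$, independent samples $\xi_1,\xi_2,\dots$ from $\mu$. From now
on $\EE$ refers to this experiment. The sequence $(\xi_i)$ is
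exchangeable, and
\[
\EE[u_{f_1}\cdots u_{f_n}]=\EE[f_1(\xi_1)\cdots f_n(\xi_n)].
\]
Differentiating $\EE[F\,T_tG]=\EE[G\,T_tF]$ at $t=0$, we obtain for
monomials $F$ and $G$
\begin{equation}\label{sym}
\EE[F\,LG]=\EE[G\,LF],\qquad\text{and in particular}\qquad\EE[LF]=0.
\end{equation}

\begin{lemma}\label{skew}
For all $f,g,h\in C(E)$ we have $a\,\EE K(f,g,h)=0$.
\end{lemma}

\begin{proof}
Let $f\in\cD(A)$ and $u=u_f$. By (\ref{low}),
\[
L(u^2)=2uLu+2V(f,f),\qquad L(u^3)=3u^2Lu+6uV(f,f)+aK(f,f,f).
\]
Therefore $aK(f,f,f)=L(u^3)-3\big(uL(u^2)-u^2Lu\big)$, which has mean zero
by (\ref{sym}). As $K$ is symmetric and trilinear, polarization and
(\ref{dense}) finish the proof.
\end{proof}

\begin{lemma}\label{lem:urn}
Let $n\in\{1,2\}$, or let $\Xi_0=0$ and $n\ge1$. Then for $g\in C(E)$,
\begin{equation}\label{urn}
\EE[g(\xi_{n+1})\mid\xi_1,\dots,\xi_n]=\sum_{i=1}^nR_ng(\xi_i)
\quad\text{a.s.}
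\end{equation}
\end{lemma}

\begin{proof}
Let $F=u_{f_1}\cdots u_{f_n}$ be a monomial and $h\in\cD(A)$. By
(\ref{kingman}),
\[
L_0(Fu_h)=u_hL_0F+Fu_{Ah}+2\sum_iF_iV(f_i,h).
\]
Under our assumption $L_0F=LF$. Also
$\EE L_0(Fu_h)=\EE L(Fu_h)=0$, where for $n=2$ we use (\ref{low}) and
Lemma \ref{skew}. Since $\EE[u_hLF]=\EE[Fu_{Ah}]$ by (\ref{sym}), taking
expectations gives
\begin{equation}\label{ibp}
\EE[Fu_{Ah}]=-\sum_i\EE[F_iV(f_i,h)].
\end{equation}
Put $\phi=f_1(\xi_1)\cdots f_n(\xi_n)$. Then
$\EE[F_iV(f_i,h)]=\EE[\phi\,(h(\xi_i)-h(\xi_{n+1}))]$, so (\ref{ibp}) is
the same as
\begin{equation}\label{ibp2}
\EE\big[\phi\cdot(n-A)h(\xi_{n+1})\big]=\EE\Big[\phi\sum_{i=1}^nh(\xi_i)\Big].
\end{equation}
This extends to all $f_i\in C(E)$ by (\ref{dense}). Now take $h=R_ng$.
\end{proof}

\begin{lemma}\label{support}
If $(P_t)$ is irreducible, then $\EE[f(\xi_1)g(\xi_2)]>0$ for all nonzero
$f,g\ge0$ in $C(E)$. Thus the law of $(\xi_1,\xi_2)$ has support $E^2$.
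\end{lemma}

\begin{proof}
By (\ref{pos}), the function $k=fR_1g$ is nonnegative and nonzero. Using
(\ref{urn}) with $n=1$ twice, and then (\ref{pos}) again,
\[
\EE[f(\xi_1)g(\xi_2)]=\EE k(\xi_1)=\EE k(\xi_2)=\EE R_1k(\xi_1)>0.\qedhere
\]
\end{proof}

\section{The reversibility}\label{s:rev}

We treat multiple collisions first, then the form of the mutation, and
finally the converse.

\begin{lemma}\label{jumps}
Let $(P_t)$ be irreducible and $X$ reversible. If $\Xi_0\ne0$, then $E$
consists of two points and $\nu_0$ in (\ref{eq:pim}) gives each of them
mass $1/2$.
\end{lemma}

\begin{proof}
Fix $h\in C(E)$ and put $k=2R_2h-h$. Let $f,g\in C(E)$ satisfy $fg=0$, so
that the first two terms of $K(f,g,h)$ vanish. Since $a>0$, Lemma
\ref{skew} and (\ref{urn}) with $n=2$ give
\begin{align*}
0=\EE K(f,g,h)
&=\EE\big[f(\xi_1)g(\xi_2)\big(2h(\xi_3)-h(\xi_1)-h(\xi_2)\big)\big]\\
&=\EE\big[f(\xi_1)g(\xi_2)\big(k(\xi_1)+k(\xi_2)\big)\big].
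\end{align*}
Let $x\ne y$. If $k(x)+k(y)$ were nonzero, then nonzero $f,g\ge0$
supported close enough to $x$ and $y$ would make the last expectation
nonzero, by Lemma \ref{support}. Hence
\begin{equation}\label{twopoint}
2R_2h(x)+2R_2h(y)=h(x)+h(y),\qquad h\in C(E).
\end{equation}
If $E$ had a third point, a nonzero $h\ge0$ vanishing at $x$ and $y$ would
contradict (\ref{pos}). So $E=\{x,y\}$. Taking $h=(2-A)f$ in
(\ref{twopoint}) gives $Af(x)+Af(y)=0$, that is,
$\nu_0(f)=(f(x)+f(y))/2$ for every $f$.
\end{proof}

\begin{lemma}\label{pim}
Let $(P_t)$ be irreducible and $X$ reversible. If $\Xi_0=0$, then mutation
is parent independent.
\end{lemma}

\begin{proof}
Let $f,g\in C(E)$. Applying (\ref{urn}) with $n=3$ and then with $n=2$, we
get
\[
\EE[f(\xi_3)g(\xi_4)\mid\xi_1,\xi_2]
=\eta(R_2f)\,\eta(R_3g)+\eta\big(R_2(fR_3g)\big),
\qquad\eta=\delta_{\xi_1}+\delta_{\xi_2}.
\]
By exchangeability the left side is symmetric in $f$ and $g$. Therefore
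the quadratic form
\[
Q(\eta)=\eta(R_2f)\,\eta(R_3g)-\eta(R_2g)\,\eta(R_3f)
\]
on finite signed measures satisfies
\[
Q(\delta_x+\delta_y)=k(x)+k(y),\qquad\text{where }k=R_2(gR_3f-fR_3g).
\]
By Lemma \ref{support} and continuity this holds for \emph{all}
$x,y\in E$, including $x=y$. The parallelogram law now yields
\[
Q(\delta_x-\delta_y)
=\tfrac12Q(2\delta_x)+\tfrac12Q(2\delta_y)-Q(\delta_x+\delta_y)=0.
\]
Replace $f,g$ by $(3-A)f,(3-A)g$ with $f,g\in\cD(A)$. Since
$R_3(3-A)f=f$ and $R_2(3-A)f=f+R_2f$, the last equation becomes
\begin{equation}\label{parallel}
\big(R_2f(x)-R_2f(y)\big)\big(g(x)-g(y)\big)
=\big(R_2g(x)-R_2g(y)\big)\big(f(x)-f(y)\big).
\end{equation}
It extends to $f,g\in C(E)$ by (\ref{dense}). For $x\ne y$, fix $g$ with
$g(x)\ne g(y)$. We obtain a number $\rho(x,y)=\rho(y,x)$ such that
\[
R_2f(x)-R_2f(y)=\rho(x,y)\big(f(x)-f(y)\big),\qquad f\in C(E).
\]
Given three distinct points, add these equations for $(x,y)$, $(y,z)$ and
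$(z,x)$, with $f(y)=1$ and $f(x)=f(z)=0$. The result is
$\rho(x,y)=\rho(y,z)$. So $\rho$ does not depend on the pair, and
$R_2f-\rho f$ is a constant function for every $f\in C(E)$.

It remains to express this in terms of $A$. For $h\in\cD(A)$, the function
$h-\rho(2-A)h$ is constant. As $\cD(A)$ separates points, $\rho\neq0$, and
so $Ah+\gamma h$ is constant, where $\gamma=\rho^{-1}-2$. The law $\nu_0$
of $\xi_1$ satisfies $\nu_0(Ah)=\EE[Lu_h]=0$, so the constant is
$\gamma\nu_0(h)$. Thus $Ah=\gamma(\nu_0(h)-h)$, and
\[
P_th=\nu_0(h)+e^{-\gamma t}\big(h-\nu_0(h)\big),
\]
first on $\cD(A)$ and then on $C(E)$ by (\ref{dense}). Boundedness in $t$
excludes $\gamma<0$, and irreducibility excludes $\gamma=0$.
\end{proof}

The converse is the result of \cite{Eth90,Shi90}. We include a proof,
which amounts to reading the proof of Lemma \ref{lem:urn} backwards.

\begin{lemma}\label{converse}
If $\Xi_0=0$ and mutation is parent independent, then $X$ is reversible.
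\end{lemma}

\begin{proof}
Let $(\xi_i)$ be the P\'olya sequence in which, for $n\ge0$, the law of
$\xi_{n+1}$ given $\xi_1,\dots,\xi_n$ is
$(\gamma\nu_0+\sum_{i\le n}\delta_{\xi_i})/(\gamma+n)$. By the theorem of
Blackwell and MacQueen \cite{BM73}, there is a random $\mu\in M_1(E)$
given which the $\xi_i$ are independent with law $\mu$. Let $\Pi$ be the
law of $\mu$. Since $(n-A)h=(n+\gamma)h-\gamma\nu_0(h)$, equation
(\ref{ibp2}) holds for every $n\ge0$, and hence so does (\ref{ibp}).

Let $F=\prod_iu_{f_i}$ and $G=\prod_ju_{g_j}$. Apply (\ref{ibp}) to the
monomial $FG_j$ with $h=g_j$, and sum over $j$. The terms containing
$V(g_l,g_j)$ cancel the second sum in $L_0G$, which leaves
\[
\EE[F\,LG]=-\sum_{i,j}\EE[F_iG_jV(f_i,g_j)].
\]
So $L$ is symmetric on the span of the monomials. Here $\cD(A)=C(E)$, and
by (\ref{gen}) and (\ref{eq:pim}) the products
$u_{g_{B_1}}\cdots u_{g_{B_r}}$, with $r\ge0$ and disjoint index sets
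$B_1,\dots,B_r$, span a finite-dimensional $L$-invariant space containing
$G$. On this space $t\mapsto T_t$ is Lipschitz with right derivative
$T_tL$, so $T_t=e^{tL}$. The same holds for $F$, and therefore
$\EE[F\,T_tG]=\EE[G\,T_tF]$. The monomials are closed under products and
generate the Borel $\sigma$-field of $M_1(E)$, so $X$ is reversible under
$\Pi$.
\end{proof}

\begin{theorem}[Li, Liu, Xiong and Zhou \cite{LLXZ13}]\label{main}
Let $(P_t)$ be irreducible. Assume that either $E$ has three or more
points, or $E=\{e_1,e_2\}$ and $\nu_0(\{e_1\})\ne\nu_0(\{e_2\})$. Then the
$(\Xi,A)$-Fleming-Viot process is reversible if and only if $\Xi_0=0$ and
$A$ has the parent independent form (\ref{eq:pim}).
\end{theorem}

\begin{proof}
If $X$ is reversible, then $\Xi_0=0$ by Lemma \ref{jumps}, and $A$ has the
form (\ref{eq:pim}) by Lemma \ref{pim}. The other direction is Lemma
\ref{converse}.
\end{proof}

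\begin{remark}\rm
Lemmas \ref{jumps} and \ref{pim} also show that reversibility forces
parent independent mutation for every $\Xi$ and every irreducible $A$,
which is Lemma 4.2 of \cite{LLXZ13}. The case of two types with equal
mutation rates lies outside the theorem. It is the subject of a conjecture
in \cite{LLXZ13}, which we do not settle here.
\end{remark}

\end{document}
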